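\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

\begin{document}

\title[A sharp formula for rough continuity equations]{A sharp formula for the Wasserstein distance between solutions to continuity equations with rough velocities}
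\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Gwiazda and Skrzeczkowski bounded the $p$-Wasserstein distance between solutions to two nonlinear continuity equations by the $L^p$ distance between the velocities, both computed along one solution. They assume that one equation generates a Lipschitz semigroup and that the velocities are bounded and Lipschitz in space. We prove the formula for all $1\le p<\infty$ with no spatial regularity, and we replace the $L^p$ norm by a smaller negative Sobolev norm, which is optimal. Only a continuity condition in time remains. For quasi-contractive semigroups on a bounded domain or a torus, weak $L^1$ continuity of the flux is enough. Three counterexamples show that the remaining hypotheses cannot be dropped. We also prove that solutions to $\partial_t\mu=\Delta\mu^m$ with any initial measure in $\cP_2(\Rd)$ are locally Lipschitz in $m$ in the whole range $m>d/(d+2)$. In particular, they converge to the heat flow at the optimal rate $|m-1|$.
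\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation.}
We compare solutions to
\begin{align}
\partial_t\mu+\DIV(\mu\,\bu)&=0,\label{eq:1}\\
\partial_t\nu+\DIV(\nu\,\bv[\nu])&=0.\label{eq:2}
\end{align}
The field $\bv[\nu]$ may depend on $\nu$ in any way, locally or not, and typically $\bu_t=\bv^\mu[\mu_t]$ for another law $\bv^\mu$ of this kind. Suppose that \eqref{eq:2} generates a semigroup which is Lipschitz, with constant $K(t)$, in the Wasserstein distance $\W_p$. The main theorem of Carrillo, Gwiazda and Skrzeczkowski \cite[Theorem~1.6]{CGS} states that, if $\mu_0=\nu_0$,
\begin{equation}\label{eq:old}
\W_p(\mu_t,\nu_t)\le\int_0^tK(t-s)\,\|\bu_s-\bv[\mu_s]\|_{L^p(\mu_s)}\diff s .
\end{equation}

No derivative of the velocities enters \eqref{eq:old}, but its proof needs a good deal of regularity \cite[Assumption~1.3]{CGS}. Both velocities have to be $L^{2+\delta}$ in time with values in the bounded Lipschitz functions, the modulus of their difference has to be bounded and continuous, and the boundary conditions have to hold pointwise. Already the Gaussian solutions of the heat equation are excluded. One must therefore find a regularization which preserves $K$, and \cite[Sections~1.5 and~1.6]{CGS} describe two problems where this is an obstacle. A version for less regular solutions \cite[Theorem~1.2]{CGS} is confined to $p=2$ and to gradient flows of $\lambda$-convex energies. Our aim is to remove the spatial regularity from the general formula, to determine what has to be assumed instead, and to find the best integrand.

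Throughout, $\Omega$ is $\Rd$ or a flat torus. A no-flux problem in a domain of $\Rd$ is regarded as a problem on $\Rd$ after extension by zero, so the boundary needs no regularity. A \emph{solution} of $\partial_t\rho+\DIV(\rho w)=0$ is a narrowly continuous curve of probability measures which satisfies the equation in distributions, with $w$ Borel and $\iint|w_t|\diff\rho_t\diff t<\infty$ on bounded time intervals. We fix $p\in[1,\infty)$ with conjugate exponent $q$, and write $\cP_p(\Omega)$ for the probability measures with finite $p$-th moment. For a vector field $w\in L^p(\rho)$ we set
\begin{equation}\label{eq:norm}
[w]_\rho:=\sup\Big\{\int_\Omega\nabla\varphi\cdot w\diff\rho:\ \varphi\in C_c^\infty(\Omega),\ \|\nabla\varphi\|_{L^q(\rho)}\le1\Big\},
\end{equation}
where for $p=1$ the constraint means $\sup_\Omega|\nabla\varphi|\le1$. This is a negative Sobolev norm of $\DIV(\rho w)$. It satisfies $[w]_\rho\le\|w\|_{L^p(\rho)}$ and vanishes exactly when $\DIV(\rho w)=0$.

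\subsection{The main result for Lipschitz semigroups.}
The following setting is common to all our abstract results.

\begin{Ass}\label{ass:basic}
Let $\cA\subset\cP_p(\Omega)$ be any set and let $T>0$.
\begin{enumerate}[label=($\text{A}_{\arabic*}$)]
\item $\cS_t:\cA\to\cA$, $t\ge0$, is a semigroup with $\W_p$-continuous trajectories, and $\W_p(\cS_t\rho,\cS_t\sigma)\le K(t)\,\W_p(\rho,\sigma)$ for a continuous function $K>0$. A vector field $\bv[\rho]$ is given for each $\rho\in\cA$.
\item $\mu:[0,T]\to\cA$ solves \eqref{eq:1} with $\int_0^T\|\bu_s\|_{L^p(\mu_s)}\diff s<\infty$. The field $\bv[\mu_s](x)$ is Borel in $(s,x)$ and belongs to $L^p(\mu_s)$ for a.e.\ $s$.
\end{enumerate}
\end{Ass}

Something has to link $\bv[\mu_s]$ to $\cS$. It is not enough that the trajectories solve \eqref{eq:2}: if each of them meets the curve $\mu$ at most once, then $\bv$ can be changed along $\mu$ without affecting this property. We ask that the velocity does not jump at the initial time.

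\begin{Ass}\label{ass:lip}
For a.e.\ $s$, the trajectory $\rho_\tau=\cS_\tau\rho$ of $\rho=\mu_s$ solves \eqref{eq:2} for small $\tau$, and for every $\xi\in C_c^\infty(\Omega;\Rd)$
\begin{equation}\label{eq:nojump}
\limsup_{h\to0^+}\frac1h\int_0^h\|\bv[\rho_\tau]-\xi\|_{L^p(\rho_\tau)}\diff\tau\le\|\bv[\rho]-\xi\|_{L^p(\rho)} .
\end{equation}
\end{Ass}

For $p>1$, \cite[Theorem~5.4.4]{AGS} shows that \eqref{eq:nojump} holds as soon as $\rho_\tau\bv[\rho_\tau]\to\rho\,\bv[\rho]$ in distributions and $\limsup_{\tau\to0^+}\|\bv[\rho_\tau]\|_{L^p(\rho_\tau)}\le\|\bv[\rho]\|_{L^p(\rho)}$.

\begin{thm}\label{thm:lip}
Let $1\le p<\infty$. Under Assumptions \ref{ass:basic} and \ref{ass:lip}, for all $\nu_0\in\cA$ and $t\in[0,T]$,
\begin{equation}\label{eq:main}
\W_p(\mu_t,\cS_t\nu_0)\le K(t)\,\W_p(\mu_0,\nu_0)+\int_0^tK(t-s)\,\big[\bu_s-\bv[\mu_s]\big]_{\mu_s}\diff s .
\end{equation}
\end{thm}

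The velocities may be unbounded and discontinuous, the measures may be singular, and \eqref{eq:1} need not be well posed. As in \cite{CGS}, we start from Bressan's error formula \cite[Theorem~2.9]{Bre}. The Trotter--Kato estimate for flows used there is replaced by the superposition principle. Remark~\ref{rem:old} explains how to recover \cite[Theorem~1.6]{CGS} under its exact hypotheses.

\subsection{The main result for quasi-contractive semigroups.}
Condition \eqref{eq:nojump} is a form of strong convergence. We now show that weak convergence suffices when $K(h)\le1+\lambda h$ for small $h$, for instance when $K$ is an exponential.

We need some terminology. Put $E_h^w\rho:=(\mathrm{id}+hw)^\#\rho$. Let $\W_p(\rho_h,\rho)\to0$ as $h\to0^+$ and let $w\in L^p(\rho)$. We call $w$ a \emph{weak initial velocity} of the curve $\rho_h$ if
\[
\lim_{h\to0^+}\frac1h\int_\Omega\varphi\diff(\rho_h-\rho)=\int_\Omega\nabla\varphi\cdot w\diff\rho\qquad\text{for all }\varphi\in C_c^\infty(\Omega),
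\]
and a \emph{strong initial velocity} if $\W_p(\rho_h,E_h^w\rho)=o(h)$. Strong implies weak. The speed of $\cS$ at $\rho$ is
\[
L(\rho):=\liminf_{h\to0^+}\frac{\W_p(\cS_h\rho,\rho)}h .
\]
A \emph{displacement} from $\rho$ to $\sigma$ is a random pair $(X,D)\in\Omega\times\Rd$ with laws $X\sim\rho$ and $X+D\sim\sigma$. It is optimal if $\|D\|_p:=(\E|D|^p)^{1/p}$ takes its minimal value $\W_p(\rho,\sigma)$. Following \cite{Gig}, we call $\rho$ \emph{regular} if $D$ is a function of $X$ for every optimal displacement from $\rho$ to a measure in $\cP_p(\Omega)$. For $p>1$, measures with a density are regular \cite{GM,McC}.

\begin{Ass}\label{ass:con}
There is $\lambda\ge0$ such that $K(h)\le1+\lambda h$ for small $h$. For a.e.\ $s$, the trajectory $\rho_\tau=\cS_\tau\rho$ of $\rho=\mu_s$ satisfies \emph{one} of the following conditions.
\begin{enumerate}[label=($\text{A}_{\arabic*}^{\text{con}}$)]
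\item\label{c1} On some interval $[0,h_0]$, the measures $\rho_\tau$ have densities and solve \eqref{eq:2}, and the flux $\tau\mapsto\rho_\tau\bv[\rho_\tau]$ is weakly continuous in $L^1(\Omega)$. If $p>1$, these measures are supported in a common compact set.
\item\label{c2} $p>1$, $\rho$ is regular, $\bv[\rho]$ is a weak initial velocity of $\rho_\tau$, and $L(\rho)<\infty$.
\end{enumerate}
\end{Ass}

\begin{thm}\label{thm:con}
Let $1\le p<\infty$. Under Assumptions \ref{ass:basic} and \ref{ass:con}, formula \eqref{eq:main} holds for all $\nu_0\in\cA$ and $t\in[0,T]$.
\end{thm}

On a bounded domain or a torus the support condition in \ref{c1} is void. No gradient flow structure and no energy inequality are needed.

As an example, take $\partial_t\nu=\Delta\nu^n$ on $\Rd$ with $n>1$ and $d\ge2$. Huang and Liu \cite{HL} proved that it contracts $\W_p$ exactly when $(d-1)(n-1)^2(p-2)^2\le4(p-1)(1+d(n-1))$. If $\rho$ is bounded and compactly supported and $\rho^n\in H^1$, then $\nabla\rho_\tau^n$ stays bounded in $L^2$ and the support moves with finite speed \cite{Vaz}, so \ref{c1} holds. Thus \eqref{eq:main} applies directly to solutions with free boundaries, for all these $p$.

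Theorem~\ref{thm:con} is inspired by the Hilbert space theory of K\=omura \cite{Kom} and Crandall--Pazy \cite{CP}, where the weak and strong generators of a contraction semigroup coincide. Its proof uses the differentiability of the distance at a measure from which the optimal plan is unique and deterministic, known for $p=2$ from \cite{AJ}. For the generation of contraction semigroups in $\cP_2$ by dissipative fields, see \cite{CSS}.

\subsection{Optimality.}
The integrand in \eqref{eq:main} is the smallest possible, and the finite speed in \ref{c2} is necessary.

\begin{thm}\label{thm:opt}
Let Assumption \ref{ass:basic} hold with $K(0)=1$, and let $\bv[\mu_s]$ be a weak initial velocity of $\cS_h\mu_s$ for a.e.\ $s$. Suppose that $g\in L^1(0,T)$ satisfies
\[
\W_p(\mu_b,\cS_{b-a}\mu_a)\le\int_a^bK(b-s)\,g(s)\diff s\qquad\text{for all }0\le a<b\le T.
\]
Then $g(s)\ge[\bu_s-\bv[\mu_s]]_{\mu_s}$ and $L(\mu_s)<\infty$ for a.e.\ $s$. If $p>1$ and equality holds a.e., then $\bv[\mu_s]$ is a strong initial velocity of $\cS_h\mu_s$ for a.e.\ $s$.
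\end{thm}

Conversely, the last property implies \eqref{eq:main}, see Subsection~\ref{sub:lip}. One might hope that the formula holds for every Lipschitz semigroup for which $\bv$ is a weak initial velocity. This is false, for three different reasons.

\begin{thm}\label{thm:counter}
In each of the following cases there are a semigroup as in Assumption \ref{ass:basic}, whose trajectories solve \eqref{eq:2}, and $\rho\in\cA$ such that $\bv[\rho]$ is a weak initial velocity of $\cS_h\rho$, but \eqref{eq:old}, and hence \eqref{eq:main}, fails for $\mu_t\equiv\rho$, $\bu=0$ and $\nu_t=\cS_t\rho$.
\begin{enumerate}[label=(\roman*)]
\item $\Omega=\R$, $p\ge1$ is arbitrary, $K(0)=1$, $L(\rho)<\infty$ and \ref{c1} holds.
\item $p>1$, $K\equiv1$, $L(\rho)<\infty$, and $\rho\in\cP_p(\Omega)$ is any prescribed measure which is not regular.
\item $\Omega=\R$, $p=2$, $K\equiv1$, and \ref{c1} holds except for the condition on the supports.
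\end{enumerate}
\end{thm}

We do not determine the weakest modulus of continuity of $K$ at $0$ which could replace $\lambda h$ in Theorem~\ref{thm:con}, and we do not treat $p=\infty$.

\subsection{Applications to the porous medium and fast diffusion equations.}
Let $\mu_{m,t}$ be the solution to
\begin{equation}\label{eq:pme}
\partial_t\mu=\Delta\mu^m\quad\text{in }(0,\infty)\times\Rd
\end{equation}
with initial measure $\mu_0$. Continuity in $m$ goes back to B\'enilan and Crandall \cite{BC1}. Quantitative $L^1$ estimates were given in \cite{CG} for bounded data of bounded variation, and in \cite{Pan} for the one-dimensional limit $m\to1^-$. In $\W_2$, \cite[Theorem~1.8]{CGS} gives Lipschitz dependence on $m>1$ for bounded data, with a constant which blows up as $m\to1$. The rate obtained there for the limit $m\to1^+$ is $\sqrt{m-1}$ \cite[Appendix~C]{CGS}, and exponents $m\le1$ are left open \cite[Remark~3.1]{CGS}. On $\Rd$ we cover the whole range.

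\begin{thm}\label{thm:pme}
Let $\mu_0\in\cP_2(\Rd)$, $T>0$, $\frac d{d+2}<m_-<m_+<\infty$ and $\gamma=\frac1{2+d(m_+-1)^+}$. There is a constant $C$, depending only on $d$, $m_\pm$, $T$ and $\int|x|^2\diff\mu_0$, such that
\begin{equation}\label{eq:pmeresult}
\W_2(\mu_{m,t},\mu_{n,t})\le C\,t^\gamma\,(1+|\log t|)\,|m-n|
\end{equation}
for all $m,n\in[m_-,m_+]$ and $0<t\le T$.
\end{thm}

The lower limit $d/(d+2)$, the linear rate and, if $m_+\ge1$, the factor $t^\gamma|\log t|$ as $t\to0$ are all optimal (Remark~\ref{rem:sharp}).

For exponents at least $1-1/d$, we combine Theorem~\ref{thm:con} with a weighted form of the Aronson--B\'enilan estimate. Since $p=2$, the subdifferential calculus of \cite{AGS} could replace Theorem~\ref{thm:con} at this point. For $d\ge3$ there remain the exponents below $1-1/d$, where the energy is not geodesically convex. There we do not use \eqref{eq:main}. We regard $m$ as the time variable of a continuity equation and bound its flux pointwise.

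\subsection{Structure of the paper.}
Section~\ref{sec:main} contains the proofs of the two formulas, Section~\ref{sec:opt} treats their optimality, and Section~\ref{sec:pme} is devoted to \eqref{eq:pme}. Appendix~\ref{app:semi} proves the version of Bressan's estimate that we need. Appendix~\ref{app:pme} lists the classical facts about \eqref{eq:pme} used in Section~\ref{sec:pme}.

\section{Proofs of Theorems \ref{thm:lip} and \ref{thm:con}}\label{sec:main}

\subsection{Initial velocities}
In the first lemma no moments are assumed, and $\W_p$ denotes the possibly infinite transport distance. For $p>1$ and the velocity of minimal norm, part (c) is \cite[Proposition~8.4.6]{AGS}.

\begin{lem}\label{lem:super}
Let $\rho_\tau$ solve $\partial_\tau\rho+\DIV(\rho w)=0$ on $[0,h_0]$, with $\int_0^{h_0}\|w_\tau\|_{L^p(\rho_\tau)}\diff\tau<\infty$.
\begin{enumerate}[label=(\alph*)]
\item We have $\W_p(\rho_a,\rho_b)\le\int_a^b\|w_\tau\|_{L^p(\rho_\tau)}\diff\tau$ for $a<b$. For every bounded Lipschitz field $\xi$,
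\begin{equation}\label{eq:super}
\W_p(\rho_h,E_h^\xi\rho_0)\le\int_0^h\|w_\tau-\xi\|_{L^p(\rho_\tau)}\diff\tau+h\Lip(\xi)\int_0^h\|w_\tau\|_{L^p(\rho_\tau)}\diff\tau .
\end{equation}
\item Let $\bar w\in L^p(\rho_0)$, and suppose that for all $\xi$ in a uniformly dense subset of $C_c^\infty(\Omega;\Rd)$
\[
\limsup_{h\to0^+}\frac1h\int_0^h\|w_\tau-\xi\|_{L^p(\rho_\tau)}\diff\tau\le\|\bar w-\xi\|_{L^p(\rho_0)} .
\]
Then $\bar w$ is a strong initial velocity of $\rho_h$.
\item For a.e.\ $s$, $w_s$ is a strong initial velocity of $h\mapsto\rho_{s+h}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the superposition principle \cite[Theorem~3.4]{AC}, there is a random absolutely continuous curve with $X_\tau\sim\rho_\tau$ for every $\tau$ and $\dot X_\tau=w_\tau(X_\tau)$ for a.e.\ $\tau$. (For the torus, embed it in $\R^{2d}$.) Minkowski's inequality gives the first bound in (a). Applied to
\[
X_h=X_0+h\,\xi(X_0)+\int_0^h(w_\tau-\xi)(X_\tau)\diff\tau+\int_0^h\big(\xi(X_\tau)-\xi(X_0)\big)\diff\tau,
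\]
it gives \eqref{eq:super}.

Since $\W_p(E_h^\xi\rho_0,E_h^{\bar w}\rho_0)\le h\|\bar w-\xi\|_{L^p(\rho_0)}$, in case (b) we obtain
\[
\limsup_{h\to0^+}h^{-1}\,\W_p(\rho_h,E_h^{\bar w}\rho_0)\le2\,\|\bar w-\xi\|_{L^p(\rho_0)},
\]
and the right-hand side can be made arbitrarily small.

For (c), fix a countable uniformly dense family of fields $\xi$. Then (b) applies at every common Lebesgue point $s$ of the functions $\tau\mapsto\|w_\tau-\xi\|_{L^p(\rho_\tau)}$.
\end{proof}

The next lemma extends the familiar linearization of $\W_2$ to arbitrary measures and exponents. For related results see \cite[Chapter~8]{AGS}, \cite{Aus} for solenoidal fields when $p=2$, and \cite{AAB} for $p=1$.

\begin{lem}\label{lem:first}
Let two curves $\rho^1_h,\rho^2_h$ issued from $\rho\in\cP_p(\Omega)$ have weak initial velocities $w_1,w_2$. Then
\[
\liminf_{h\to0^+}h^{-1}\,\W_p(\rho^1_h,\rho^2_h)\ge[w_1-w_2]_\rho .
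\]
If both velocities are strong, the limit exists and equals $[w_1-w_2]_\rho$.
\end{lem}

\begin{proof}
\underline{Step 1: Lower bound.} Let $(Y_h,D_h)$ be an optimal displacement from $\rho_h^2$ to $\rho_h^1$, and let $\varphi$ be admissible in \eqref{eq:norm}. Then
\[
\int_\Omega\varphi\diff(\rho^1_h-\rho^2_h)\le\W_p(\rho^1_h,\rho^2_h)\int_0^1\|\nabla\varphi(Y_h+\theta D_h)\|_q\diff\theta .
\]
For $p=1$ the last integral is at most $1$. For $p>1$ it tends to $\|\nabla\varphi\|_{L^q(\rho)}\le1$, because the law of $Y_h+\theta D_h$ tends to $\rho$. We divide by $h$, let $h\to0^+$ and take the supremum over $\varphi$.

\step{Step 2: Only the divergence matters.} For the upper bound we may assume $\rho_h^i=E_h^{w_i}\rho$. We claim that, if $\zeta\in L^p(\rho)$ and $\DIV(\rho\zeta)=\DIV(\rho(w_1-w_2))$, then
\begin{equation}\label{eq:zeta}
\limsup_{h\to0^+}h^{-1}\,\W_p(E_h^{w_1}\rho,E_h^{w_2}\rho)\le\|\zeta\|_{L^p(\rho)} .
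\end{equation}
Put $b=w_1-w_2-\zeta$. The constant curve $\rho$ solves the continuity equation with velocity $b$, so $\W_p(E_h^b\rho,\rho)=o(h)$ by Lemma~\ref{lem:super}(b). Let $\xi\in C_c^\infty(\Omega;\Rd)$. Comparing the maps that define the push-forwards, and writing $\|\cdot\|$ for the norm of $L^p(\rho)$, we have
\begin{align*}
\W_p(E_h^{w_1}\rho,E_h^\xi E_h^b\rho)&\le h\|\zeta\|+h\|w_2-\xi\|+h^2\Lip(\xi)\|b\|,\\
\W_p(E_h^\xi E_h^b\rho,E_h^\xi\rho)&\le(1+h\Lip(\xi))\,\W_p(E_h^b\rho,\rho)=o(h),\\
\W_p(E_h^\xi\rho,E_h^{w_2}\rho)&\le h\|w_2-\xi\| .
\end{align*}
We add these bounds, divide by $h$, and let first $h\to0^+$ and then $\xi\to w_2$. This proves \eqref{eq:zeta}. No moments were used, so by homogeneity \eqref{eq:zeta} holds for every finite positive measure.

\step{Step 3: Choice of $\zeta$.} Let $p>1$. We extend the functional $\nabla\varphi\mapsto\int\nabla\varphi\cdot(w_1-w_2)\diff\rho$ to $L^q(\rho)$ by the Hahn--Banach theorem. The extension is represented by a field $\zeta$ as in Step~2 with $\|\zeta\|_{L^p(\rho)}=[w_1-w_2]_\rho$, and we are done.

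For $p=1$ we extend the functional to $C_0(\Omega;\Rd)$. We obtain a vector measure $j$ of total variation $[w_1-w_2]_\rho$ with $\DIV j=\DIV(\rho(w_1-w_2))$. Let $\sigma$ be the part of $|j|$ singular with respect to $\rho$. Put $\rho'=\rho+\sigma$ and write $j=\zeta\rho'$. We set $w_1=w_2=0$ on a $\rho$-null set carrying $\sigma$, so that $E_h^{w_i}\rho'=E_h^{w_i}\rho+\sigma$. By Kantorovich--Rubinstein duality, adding $\sigma$ to two measures does not change their $\W_1$ distance. Hence \eqref{eq:zeta} for $\rho'$ concludes the proof.
\end{proof}

We shall also use the following observation. Let $p>1$ and let $w$ be a weak initial velocity of $\rho_h$. If $X\sim\rho$, $X+hZ_h\sim\rho_h$ and $\|Z_h\|_p$ stays bounded, then
\begin{equation}\label{eq:taylor}
\E[\nabla\varphi(X)\cdot Z_h]\to\int_\Omega\nabla\varphi\cdot w\diff\rho\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
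Indeed, $|\varphi(x+y)-\varphi(x)-\nabla\varphi(x)\cdot y|\le C_\varphi|y|^{\min(p,2)}$. The couplings below are obtained by gluing, and are realized on one probability space carrying $X$ and an independent uniform variable.

\begin{lem}\label{lem:convex}
Let $p>1$ and let $w$ be a weak initial velocity of a curve $\rho_h$ issued from $\rho$. If for some $a\in L^p(\rho)$
\[
\limsup_{h\to0^+}h^{-1}\,\W_p(\rho_h,E_h^a\rho)\le[w-a]_\rho,
\]
then $w$ is a strong initial velocity.
\end{lem}

\begin{proof}
Let $M=[w-a]_\rho$. As in Step~3 above, choose $\zeta$ with $\DIV(\rho\zeta)=\DIV(\rho(w-a))$ and $\|\zeta\|_{L^p(\rho)}=M$. Choose $Z_h$ with $X+hZ_h\sim\rho_h$ such that $V_h=Z_h-a(X)$ satisfies $h\|V_h\|_p=\W_p(\rho_h,E_h^a\rho)$. Then $\limsup\|V_h\|_p\le M$. For $\varphi$ admissible in \eqref{eq:norm}, H\"older's inequality and \eqref{eq:taylor} give
\[
\liminf_{h\to0^+}\|V_h+\zeta(X)\|_p\ge2\int_\Omega\nabla\varphi\cdot(w-a)\diff\rho,
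\]
so the left-hand side is at least $2M$. By the uniform convexity of $L^p$, $V_h\to\zeta(X)$ in $L^p$. Thus $a+\zeta$ is a strong initial velocity. Since $[a+\zeta-w]_\rho=0$, Lemma~\ref{lem:first} gives $\W_p(E_h^{a+\zeta}\rho,E_h^w\rho)=o(h)$, so $w$ is one too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lip}}\label{sub:lip}
Let $g(s)=[\bu_s-\bv[\mu_s]]_{\mu_s}$. This function is measurable, because a countable family of test functions, suitably normalized, suffices in \eqref{eq:norm}. As $K$ is continuous and positive, we may assume $g\in L^1(0,t)$.

By Lemma~\ref{lem:super}(a) and (c), the curve $\mu$ is absolutely continuous and $\bu_s$ is a strong initial velocity of $\mu_{s+h}$ for a.e.\ $s$. By Assumption~\ref{ass:lip} and Lemma~\ref{lem:super}(b), whose integrability hypothesis follows from \eqref{eq:nojump} with $\xi=0$,
\begin{equation}\label{eq:strong}
\bv[\mu_s]\text{ is a strong initial velocity of }\cS_h\mu_s\text{ for a.e. }s .
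\end{equation}
This is the only use of Assumption~\ref{ass:lip}. Lemma~\ref{lem:first} now yields
\[
\lim_{h\to0^+}h^{-1}\,\W_p(\mu_{s+h},\cS_h\mu_s)=g(s)\qquad\text{for a.e. }s,
\]
and Lemma~\ref{lem:bressan} gives \eqref{eq:main} for $\nu_0=\mu_0$. The general case follows from the triangle inequality and $\W_p(\cS_t\mu_0,\cS_t\nu_0)\le K(t)\W_p(\mu_0,\nu_0)$.\qed

\begin{rem}\label{rem:old}
The time continuity in \cite[Assumption~1.3]{CGS} concerns only the modulus of the difference of the velocities, so it is not formally comparable with \eqref{eq:nojump}. The same lemmas nevertheless cover that setting. There, with $\rho_\tau=\cS_\tau\mu_s$, the hypotheses give
\[
\frac1h\int_0^h\|\bv[\rho_\tau]-\bu_{s+\tau}\|_{L^p(\rho_\tau)}\diff\tau\to\|\bv[\mu_s]-\bu_s\|_{L^p(\mu_s)} .
\]
Almost every $s$ is a Lebesgue point of $\|\bu_s\|_\infty$, and of $\bu$ in the uniform norm on each compact set. By tightness of $\rho_\tau$, we may then replace $\bu_{s+\tau}$ by $\bu_s$ in this limit. Now \eqref{eq:super} with $\xi=\bu_s$, Lemma~\ref{lem:super}(c) and Lemma~\ref{lem:bressan} give \eqref{eq:old}.
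\end{rem}

\subsection{Proof of Theorem \ref{thm:con}}
In Steps 1--3 we let $p>1$ and prove \eqref{eq:strong}, which suffices by Subsection~\ref{sub:lip}. Fix $\rho=\mu_s$ as in Assumption~\ref{ass:con} with $v:=\bv[\rho]\in L^p(\rho)$, and write $\rho_h=\cS_h\rho$ and $f(t)=\W_p(\rho,\rho_t)$.

\step{Step 1: A bound on the speed.} Suppose that for some $M\ge0$ and every small $t>0$ with $f(t)>0$,
\begin{equation}\label{eq:slope}
\W_p(\rho_h,\rho_t)\ge f(t)-Mh-o(h)\qquad\text{as }h\to0^+ .
\end{equation}
We claim that $\limsup_{t\to0^+}f(t)/t\le M$. Indeed,
\[
\W_p(\rho_h,\rho_t)=\W_p(\cS_h\rho,\cS_h\rho_{t-h})\le(1+\lambda h)\,f(t-h).
\]
Together with \eqref{eq:slope} this gives
\[
\limsup_{h\to0^+}\frac{f(t)-f(t-h)}h\le M+\lambda f(t),
\]
which is also trivially true if $f(t)=0$. The function $f$ is continuous and this bound on its Dini derivative holds at every small $t>0$. Hence $f(t)\le t\,(M+\lambda\max_{[0,t]}f)$, and the claim follows.

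\step{Step 2: The first condition implies the second.} Assume \ref{c1}. By truncation and mollification, the weak formulation of the continuity equation extends to Lipschitz test functions when the measures have densities and finite first moments. Therefore, for every Lipschitz $\varphi$,
\begin{equation}\label{eq:liptest}
\int_\Omega\varphi\diff(\rho_h-\rho)=h\int_\Omega\nabla\varphi\cdot v\diff\rho+o(h).
\end{equation}
In particular $v$ is a weak initial velocity. Since $\rho$ is regular, it remains to prove $L(\rho)<\infty$.

Let $B$ be the torus, or a closed ball whose interior contains the common compact set in \ref{c1}. Fix $t\in(0,h_0)$ with $f(t)>0$. Let $\varphi,\psi$ be Lipschitz Kantorovich potentials for $\rho,\rho_t$ on $B$. Thus $\varphi(x)+\psi(y)\le\mathrm{dist}(x,y)^p$ on $B\times B$, with equality a.e.\ for an optimal plan. At points of equality where $\varphi$ is differentiable, $|\nabla\varphi(x)|\le p\,\mathrm{dist}(x,y)^{p-1}$. Hence $\|\nabla\varphi\|_{L^q(\rho)}\le pf(t)^{p-1}$. By duality and \eqref{eq:liptest},
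\[
\W_p^p(\rho_h,\rho_t)\ge f(t)^p+\int_\Omega\varphi\diff(\rho_h-\rho)\ge f(t)^p-p\,h\,f(t)^{p-1}\|v\|_{L^p(\rho)}-o(h).
\]
This is \eqref{eq:slope} with $M=\|v\|_{L^p(\rho)}$, so $L(\rho)<\infty$ by Step~1.

\step{Step 3: The weak velocity is strong.} Assume \ref{c2}. We shall prove \eqref{eq:slope} with $M=[v]_\rho$. Step~1 and Lemma~\ref{lem:convex} with $a=0$ then give \eqref{eq:strong}.

Fix $\sigma=\rho_t$ with $W:=f(t)>0$. A mixture of optimal displacements is optimal. Since $\rho$ is regular, the optimal displacement from $\rho$ to $\sigma$ is therefore unique in law, and has the form $(X,D(X))$. Put $J(y)=|y|^{p-2}y$, with $J(0)=0$.

We first check that $J(D)$ lies in the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\Omega)\}$ in $L^q(\rho)$. Let $b\in L^p(\rho)$ with $\DIV(\rho b)=0$. Then $\W_p(E_h^b\rho,\rho)=o(h)$, and $(X+hb(X),D(X)-hb(X))$ is a displacement from $E_h^b\rho$ to $\sigma$. Hence
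\[
\|D\|_{L^p(\rho)}=W\le\|D-hb\|_{L^p(\rho)}+o(h).
\]
Differentiating at $h=0$, for $b$ and for $-b$, gives $\int J(D)\cdot b\diff\rho=0$. The assertion follows from the Hahn--Banach theorem.

Next, choose $Z_h$ and $D_h$ with $X+hZ_h\sim\rho_h$, $X+D_h\sim\sigma$ and
\[
h\|Z_h\|_p=\W_p(\rho,\rho_h),\qquad\|D_h-hZ_h\|_p=\W_p(\rho_h,\sigma).
\]
By \eqref{eq:speed} and $L(\rho)<\infty$, the norms $\|Z_h\|_p$ are bounded. Moreover $W\le\|D_h\|_p\le W+2h\|Z_h\|_p$. The laws of $(X,D_h)$ are thus tight, and every limit point is optimal. Hence they converge to the law of $(X,D(X))$, and $\E|D_h|^p\to\E|D(X)|^p$. It follows that $\|D_h-\xi(X)\|_p\to\|D-\xi\|_{L^p(\rho)}$ for every bounded continuous $\xi$. Letting $\xi\to D$, we get $D_h\to D(X)$ in $L^p$, and so $J(D_h)\to J(D(X))$ in $L^q$. By the convexity of $|\cdot|^p$,
\[
\W_p^p(\rho_h,\sigma)\ge\|D_h\|_p^p-p\,h\,\E[J(D_h)\cdot Z_h]\ge W^p-p\,h\,\E[J(D(X))\cdot Z_h]-o(h).
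\]
Finally, we approximate $J(D)$ by gradients in $L^q(\rho)$ and use \eqref{eq:taylor}:
\[
\limsup_{h\to0^+}\E[J(D(X))\cdot Z_h]\le[v]_\rho\,\|J(D)\|_{L^q(\rho)}=[v]_\rho\,W^{p-1}.
\]
Taking $p$-th roots gives \eqref{eq:slope} with $M=[v]_\rho$.

\step{Step 4: The case $p=1$.} Now \ref{c1} holds for a.e.\ $s$. Let $g$ be as in Subsection~\ref{sub:lip}, and assume again $g\in L^1(0,t)$. Let $a$ be a Lebesgue point of $g$ such that \ref{c1} holds at $\mu_a$. For $r\ge a$ close to $a$, put $\sigma_r=\cS_{r-a}\mu_a$ and $F(r)=\W_1(\mu_r,\sigma_r)$. By Lemma~\ref{lem:super}(a), $F$ is absolutely continuous.

Almost every $r$ has the following properties: $F'(r)$ exists, \ref{c1} holds at $\mu_r$, and $r$ is a Lebesgue point of the $L^1(\Omega)$-valued map $s\mapsto\mu_s\bu_s$. For such $r$, take a $1$-Lipschitz $\varphi$ with $F(r)=\int\varphi\diff(\mu_r-\sigma_r)$. The function $s\mapsto F(s)-\int\varphi\diff(\mu_s-\sigma_s)$ has a minimum at $r$. Using Lipschitz test functions as in Step~2, we get
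\[
F'(r)=\int_\Omega\nabla\varphi\cdot\big(\mu_r\bu_r-\sigma_r\bv[\sigma_r]\big)\diff x .
\]
On the other hand, $\int\varphi\diff(\cS_h\mu_r-\sigma_{r+h})\le(1+\lambda h)F(r)$, with equality at $h=0$. Hence
\[
\int_\Omega\nabla\varphi\cdot\big(\mu_r\bv[\mu_r]-\sigma_r\bv[\sigma_r]\big)\diff x\le\lambda F(r).
\]
The field $\nabla\varphi$ is an a.e.\ limit of gradients of test functions whose suprema are at most $1+o(1)$. Subtracting, we therefore obtain $F'\le\lambda F+g$. Since $F(a)=0$, Gr\"onwall's lemma gives $\limsup_{h\to0^+}F(a+h)/h\le g(a)$. This holds for a.e.\ $a$, and we conclude by Lemma~\ref{lem:bressan} as before.\qed

\section{Proofs of Theorems \ref{thm:opt} and \ref{thm:counter}}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Almost every $s$ is a Lebesgue point of $g$ at which $\bu_s$ is a strong initial velocity of $\mu_{s+h}$. Since $K(0)=1$, the hypothesis with $a=s$ and $b=s+h$ gives
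\[
\limsup_{h\to0^+}h^{-1}\,\W_p(E_h^{\bu_s}\mu_s,\cS_h\mu_s)\le g(s).
\]
Hence $L(\mu_s)\le g(s)+\|\bu_s\|_{L^p(\mu_s)}<\infty$, and $g(s)\ge[\bu_s-\bv[\mu_s]]_{\mu_s}$ by Lemma~\ref{lem:first}. In the case of equality we apply Lemma~\ref{lem:convex} with $a=\bu_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
In each example $\cA$ is an injective curve $\{\rho_\tau\}$ with $\rho=\rho_0$. Its parameter runs over $[0,\tau_0]$ in (i) and (ii), where $\cS_t\rho_\tau=\rho_{\tau^t}$ with $\tau^t=\min(\tau+t,\tau_0)$ and $\bv[\rho_{\tau_0}]=0$. It runs over $[0,\infty)$ in (iii), where $\cS_t\rho_\tau=\rho_{\tau+t}$.

\step{(i) Oscillation.} Let $\theta(\tau)=\log\log(1/\tau)$ and, for $z\in(0,1)$,
\[
X_\tau(z)=z+\tau\big(\tfrac12+\sin(z\,\theta(\tau))\big),\qquad X_0(z)=z .
\]
If $\tau_0$ is small, then $\frac12\le\partial_zX_\tau\le\frac32$. Let $\rho_\tau$ be the image of the Lebesgue measure on $(0,1)$ under $X_\tau$. Set $\bv[\rho_\tau]=(\partial_\tau X_\tau)\circ X_\tau^{-1}$ for $0<\tau<\tau_0$, and $\bv[\rho_0]=\frac12$. Since $\tau|\theta'(\tau)|=1/\log(1/\tau)$, for $0\le\sigma<\tau$ we have
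\[
\Big|\frac{X_\tau(z)-X_\sigma(z)}{\tau-\sigma}-\frac12-\sin(z\,\theta(\tau))\Big|\le\frac1{\log(1/\tau)},
\]
and the same holds with $\partial_\tau X_\tau$ in place of the quotient. By the Riemann--Lebesgue lemma, the flux tends to $\frac12\rho_0$ in distributions as $\tau\to0$. The fluxes and their supports are uniformly bounded, so \ref{c1} holds.

The maps $X_\tau$ are increasing, so $\W_p(\rho_\sigma,\rho_\tau)=\|X_\tau-X_\sigma\|_{L^p(0,1)}$. Hence, as $\tau\to0$ and uniformly in $\sigma<\tau$,
\[
Q(\sigma,\tau):=\frac{\W_p(\rho_\sigma,\rho_\tau)}{\tau-\sigma}\to c_p:=\Big(\frac1{2\pi}\int_0^{2\pi}\big|\tfrac12+\sin y\big|^p\diff y\Big)^{1/p}>\frac12 .
\]
For small $\tau_0$, the function $Q$ thus extends to a continuous positive function on the compact triangle $0\le\sigma\le\tau\le\tau_0$. So $K(t)=\max_{\sigma\le\tau}Q(\sigma^t,\tau^t)/Q(\sigma,\tau)$ is a Lipschitz constant for $\cS_t$, is continuous, and has $K(0)=1$. As $t\to0$, the left-hand side of \eqref{eq:old} is $(c_p+o(1))\,t$ and the right-hand side is $(\frac12+o(1))\,t$.

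\step{(ii) Splitting of mass.} Let $(X,D)$ be an optimal displacement from $\rho$ such that $D$ is not a function of $X$. Let $\tau_0=1$, let $\rho_\tau$ be the law of $X+\tau D$, and put $\bv[\rho_\tau](x)=\E[D\,|\,X+\tau D=x]$ for $\tau<1$. Differentiating $\E\varphi(X+\tau D)$ shows that \eqref{eq:2} holds and that $\bv[\rho]$ is a weak initial velocity. The curve is a geodesic of constant speed $\|D\|_p$, so $K\equiv1$. For $t\le1$, \eqref{eq:old} would read $t\|D\|_p\le t\|\E[D|X]\|_p$, which contradicts the strict form of Jensen's inequality.

\step{(iii) Energy coming from infinity.} Consider the curve $y(\tau)=\big((1-e^{-j\tau})/j\big)_{j\ge1}$ in $\ell^2$. It satisfies $|y(\tau+t)-y(\sigma+t)|\le|y(\tau)-y(\sigma)|$, and $|y'(\tau)|=(e^{2\tau}-1)^{-1/2}$ is integrable on $(0,\infty)$. The vectors
\[
e_k=\frac1{\sqrt{k(k+1)}}\,(\underbrace{1,\dots,1}_k,-k,0,\dots),\qquad k\ge1,
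\]
are orthonormal. They form a basis, because a sequence orthogonal to all of them is constant. The coordinates $a_k(\tau)=\langle y(\tau),e_k\rangle$ are smooth on $[0,\infty)$, with $|a_k'|\le2$ and $a_k(0)=a_k'(0)=0$. By Minkowski's inequality, the numbers $A_k=\int_0^\infty|a_k'|\diff\tau$ are square summable.

Put $c_1=0$, $c_{k+1}=c_k+1+2^{k/2}A_k+2^{(k+1)/2}A_{k+1}$ and
\[
I_k(\tau)=c_k+2^{k/2}a_k(\tau)+(0,1),\qquad\rho_\tau=\sum_{k\ge1}2^{-k}\,\mathbf 1_{I_k(\tau)} .
\]
Define $\bv[\rho_\tau]=2^{k/2}a_k'(\tau)$ on $I_k(\tau)$. The sequence $2^{-k/2}c_k\le k2^{-k/2}+2\sum_{j\le k}2^{-(k-j)/2}A_j$ is square summable, so $\rho_\tau\in\cP_2(\R)$. The intervals stay disjoint and ordered, so $\W_2(\rho_\sigma,\rho_\tau)=|y(\tau)-y(\sigma)|$ and $K\equiv1$. The flux on $I_k$ is continuous in $\tau$ with values in $L^1$, with norm at most $2^{1-k/2}$. Hence the total flux is even strongly continuous in $L^1$. Finally $\bv[\rho_0]=0$, so the right-hand side of \eqref{eq:old} vanishes, while the left-hand side is $|y(t)|>0$.
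\end{proof}

\section{Proof of Theorem \ref{thm:pme}}\label{sec:pme}

We use the facts \ref{p1}--\ref{p4} of Appendix~\ref{app:pme} and the notation $\alpha=\frac d{2+d(m-1)}$, $\Lambda(t)=1+|\log t|$. Fix $r_0$ with $\frac d{d+2}<r_0<\min(1,m_-)$. The constants $C$ and $c$ depend only on the quantities listed in the theorem. Where $m\in[m_-,m_+]$ is fixed, we write $\mu_t=\mu_{m,t}$.

\step{Step 1: A priori estimates.} Since $\alpha(m-1)^+\le1-2\gamma$, the $L^\infty$ bound in \ref{p1} gives
\begin{equation}\label{eq:split}
\mu_t^r\le\mu_t^{r_0}+Ct^{2\gamma-1}\mu_t\qquad\text{for }r\in[r_0,m],\ 0<t\le T .
\end{equation}
As $2r_0/(1-r_0)>d$, H\"older's inequality gives, for $f\ge0$,
\begin{equation}\label{eq:holder}
\int_{\Rd}f^{r_0}\diff x\le C\Big(\int_{\Rd}(1+|x|^2)f\diff x\Big)^{r_0}.
\end{equation}
Let $\chi_R=\chi(\cdot/R)$, $R\ge1$, be a standard cutoff, and let $k\ge2/(1-r_0)$ be an integer. The function $\psi_R=(1+|x|^2)\chi_R^k$ satisfies $|\Delta\psi_R|\le C\chi_R^{k-2}\le C\chi_R^{kr_0}$. By \eqref{eq:split} and \eqref{eq:holder}, the quantity $y(t)=\int\psi_R\diff\mu_t$ obeys
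\[
y'=\int_{\Rd}\mu_t^m\Delta\psi_R\diff x\le Cy^{r_0}+Ct^{2\gamma-1}.
\]
By Gr\"onwall's lemma and $R\to\infty$, the second moment of $\mu_t$ is at most $C$ on $[0,T]$. Consequently
\begin{equation}\label{eq:powers}
\int_{\Rd}\mu_t^{r_0}\diff x\le C,\qquad\int_{\Rd}\mu_t^r\diff x\le Ct^{2\gamma-1}\quad\text{for }r\in[r_0,m].
\end{equation}

The function $\mu_t$ vanishes at infinity, being integrable and uniformly continuous. So $(\mu_t^r-\eps)^+$ is Lipschitz, with compact support in the open set $\{\mu_t>0\}$. We multiply the Aronson--B\'enilan inequality in \ref{p2} by this function, integrate by parts and let $\eps\to0$. For $r\in[r_0,m]$ this gives
\begin{equation}\label{eq:weighted}
\int_{\{\mu_t>0\}}\mu_t^{m+r-3}|\nabla\mu_t|^2\diff x\le\frac\alpha{m\,r\,t}\int_{\Rd}\mu_t^r\diff x\le Ct^{2\gamma-2}.
\end{equation}

\step{Step 2: Exponents at least $1-1/d$.} Let $1-\frac1d\le n<m$. By the triangle inequality we may assume $m-n\le\delta:=(m_--r_0)/4$. For $\rho=\mu_s$, $s>0$, put $\bv_k[\rho]=-k\rho^{k-2}\nabla\rho$ on $\{\rho>0\}$ and $\bv_k[\rho]=0$ elsewhere. For $k\in[n,m]$, treating $\rho\ge1$ and $\rho<1$ separately, we find
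\[
|\partial_k(k\rho^{k-2})|=\rho^{k-2}\,|1+k\log\rho|\le C\Lambda(s)\,(1+\rho^{-2\delta})\,\rho^{m-2}.
\]
Hence \eqref{eq:weighted} with $r=m$ and $r=m-4\delta$ gives
\begin{equation}\label{eq:mismatch}
\|\bv_m[\rho]\|_{L^2(\rho)}\le Cs^{\gamma-1},\qquad\|\bv_m[\rho]-\bv_n[\rho]\|_{L^2(\rho)}\le C\,(m-n)\,\Lambda(s)\,s^{\gamma-1}.
\end{equation}
For $k=m,n$ we have $\rho^k\in L^1$ and $\rho\,\bv_k[\rho]\in L^1$. Letting $\eps\to0$ in $(\rho^k-\eps)^+$ shows that $\rho^k\in W^{1,1}(\Rd)$ and $\nabla\rho^k=-\rho\,\bv_k[\rho]$. In particular $\mu$ solves \eqref{eq:1} with $\bu_s=\bv_m[\mu_s]$.

Let $\cS$ be the semigroup with exponent $n$ on $\cA=\cP_2(\Rd)$. By \ref{p4}, Assumption~\ref{ass:basic} holds with $K\equiv1$ and $\bv[\mu_s]=\bv_n[\mu_s]$, and $L(\rho)<\infty$. By \ref{p1}, $(\cS_\tau\rho)^n\to\rho^n$ in $L^1_{\rm loc}$ as $\tau\to0$, so $\bv_n[\rho]$ is a weak initial velocity of $\cS_\tau\rho$. Thus \ref{c2} holds, and Theorem~\ref{thm:con} with \eqref{eq:mismatch} yields
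\[
\W_2(\mu_{m,t},\mu_{n,t})\le C(m-n)\int_0^t\Lambda(s)\,s^{\gamma-1}\diff s\le C\,t^\gamma\Lambda(t)\,(m-n).
\]
By the triangle inequality, it remains to treat exponents in $I=[m_-,\min(m_+,1-\frac1d)]$ when $m_-<1-\frac1d$.

\step{Step 3: Local bounds for regularized solutions.} In Steps 3 and 4, $m\in I$ and $\mu$ is the smooth solution with datum $f+\eps$ from \ref{p3}, where $0<\eps\le1$. The constants do not depend on $f$ or $\eps$.

The function $P=\frac m{1-m}\mu^{m-1}$ solves $\partial_tP=(1-m)P\Delta P-|\nabla P|^2$. The inequalities in \ref{p2} read $\Delta P\le\alpha/t$ and $\partial_tP\ge-P/t$. Therefore $|\nabla P|^2+|\partial_tP|\le CP/t$, that is,
\begin{equation}\label{eq:harnack}
|\nabla\mu^{(m-1)/2}|\le Ct^{-1/2},\qquad|\partial_t\log\mu|\le Ct^{-1}.
\end{equation}
Fix $(t_0,x_0)$ with $t_0>0$, and set
\[
\mu_*=\mu(t_0,x_0),\qquad\ell=(t_0\,\mu_*^{m-1})^{1/2},\qquad\tilde\mu(\tau,y)=\mu_*^{-1}\mu(t_0\tau,x_0+\ell y).
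\]
Then $\tilde\mu(1,0)=1$ and $\tilde\mu$ also satisfies \eqref{eq:harnack}. Hence, on a cylinder $\mathcal Q=[1-c^2,1]\times\overline{B_c}$ of fixed small size, $\frac12\le\tilde\mu\le2$ and $\tilde\mu$ is $C$-Lipschitz.

If $\mu_*\ge4\eps$, then $\mu_{t_0}-\eps\ge\mu_*/4$ on $B_{c\ell}(x_0)$. The mass bound in \ref{p3} gives $\mu_*\ell^d\le C$, which means $\mu_*\le Ct_0^{-\alpha}$. In all cases we obtain
\begin{equation}\label{eq:logsup}
\log\|\mu_t\|_\infty\le C\Lambda(t).
\end{equation}

\step{Step 4: The derivative with respect to $m$.} Let $z=\partial_m\int_0^t(\mu_{m,s})^m\diff s$. Integrating \eqref{eq:pme} in time and differentiating in $m$, we get
\[
\partial_m\mu=\Delta z,\qquad\mathcal Lz=\mu^m\log\mu,\qquad z|_{t=0}=0,\qquad\text{where }\mathcal L=\partial_t-m\mu^{m-1}\Delta .
\]
The function $U=\mu^m$ satisfies $\mathcal LU=0$, and so $\mathcal L(U\log U)=-m\mu^{m-1}|\nabla U|^2/U\le0$. Therefore
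\[
\mathcal L\big(t\,\mu^m\log\mu\big)\le\mu^m\log\mu\le\mu^m\log\|\mu_t\|_\infty=\mathcal L\Big(\mu^m\int_0^t\log\|\mu_s\|_\infty\diff s\Big).
\]
On bounded time intervals, the coefficient of $\mathcal L$ and all these functions are bounded. The maximum principle gives
\[
t\,\mu^m\log\mu\le z\le\mu^m\int_0^t\log\|\mu_s\|_\infty\diff s .
\]
With \eqref{eq:logsup}, we obtain $|z|\le C\,t\,\mu^m(\Lambda(t)+|\log\mu|)$.

Now let $\Lambda_*=\Lambda(t_0)+|\log\mu_*|$ and $\tilde z(\tau,y)=(t_0\mu_*^m)^{-1}z(t_0\tau,x_0+\ell y)$. On $\mathcal Q$ we have $|\tilde z|\le C\Lambda_*$ and
\[
\partial_\tau\tilde z-m\tilde\mu^{m-1}\Delta\tilde z=\tilde\mu^m(\log\tilde\mu+\log\mu_*).
\]
By Step~3 this equation is uniformly parabolic with a $C$-Lipschitz coefficient, and its right-hand side has Lipschitz norm at most $C\Lambda_*$. The interior Schauder estimate \cite[Chapter~IV]{LSU} gives $|\nabla\tilde z(1,0)|\le C\Lambda_*$. Scaling back, at every point with $t>0$,
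\begin{equation}\label{eq:flux}
|\nabla z|\le\Phi(m,\mu),\qquad\Phi(m,a):=C\sqrt t\;a^{(m+1)/2}\big(\Lambda(t)+|\log a|\big).
\end{equation}

\step{Step 5: Conclusion.} Fix $t\in(0,T]$ and extend $\Phi$ continuously by $\Phi(m,0)=0$. By Step~4, the regularized solutions have the following property, with $j=\nabla z$: there is a measurable field $j_m(x)$ on $I\times\Rd$ such that $|j_m|\le\Phi(m,\mu_{m,t})$ a.e.\ and
\begin{equation}\label{eq:CEm}
\int_{\Rd}\varphi\,(\mu_{m,t}-\mu_{n,t})\diff x=-\int_n^m\!\int_{\Rd}\nabla\varphi\cdot j_k\diff x\diff k
\end{equation}
for all $m,n\in I$ and $\varphi\in C_c^\infty(\Rd)$.

This property is preserved when the functions $\mu_{m,t}$ are uniformly bounded and converge a.e.\ for each $m$. Indeed, the bounds $\Phi(m,\mu_{m,t})$ then converge boundedly a.e., and we may take a weak-$*$ limit of the fields $j$ in $L^\infty(I\times\Rd)$. We use this twice: first for $\eps\to0$, by \ref{p3}, and then for $f\to\mu_0$ narrowly, by \ref{p1}. So the property holds for the solutions with datum $\mu_0$.

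By \eqref{eq:CEm} and conservation of mass, $m\mapsto\mu_{m,t}$ is narrowly continuous and solves the continuity equation with velocity $w_m=-j_m/\mu_{m,t}$. Moreover,
\[
\|w_m\|^2_{L^2(\mu_{m,t})}\le Ct\int_{\Rd}\mu_{m,t}^m\big(\Lambda(t)+|\log\mu_{m,t}|\big)^2\diff x\le Ct\,\Lambda(t)^2 .
\]
For the last inequality, the integrand is at most $C\Lambda(t)^2\mu_{m,t}^{r_0}$ where $\mu_{m,t}\le1$, and at most $C\Lambda(t)^2\mu_{m,t}$ elsewhere, so \eqref{eq:powers} applies. Lemma~\ref{lem:super}(a) now gives $\W_2(\mu_{m,t},\mu_{n,t})\le C\sqrt t\,\Lambda(t)\,|m-n|$ for $m,n\in I$. Since $\gamma\le\frac12$, this completes the proof.\qed

\begin{rem}\label{rem:sharp}
Let $\mu_0=\delta_0$, so that $\mu_{m,t}$ is the Barenblatt solution. For $(d-2)^+/d<m<1$ it decays like $|x|^{-2/(1-m)}$, and it is not in $\cP_2(\Rd)$ if $m\le d/(d+2)$. So the range of exponents cannot be enlarged.

For $m>d/(d+2)$, self-similarity gives $\W_2(\mu_{m,t},\delta_0)=b(m)\,t^{1/(2+d(m-1))}$. The function $b$ is positive, and it is locally Lipschitz by Theorem~\ref{thm:pme} at $t=1$. If $m_+\ge1$, the triangle inequality yields
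\[
\liminf_{n\uparrow m_+}\frac{\W_2(\mu_{m_+,t},\mu_{n,t})}{m_+-n}\ge t^\gamma\big(d\,\gamma^2\,b(m_+)\,|\log t|-C\big).
\]
Thus \eqref{eq:pmeresult} is attained, up to a constant, for small $t$. The same computation on either side of $m=1$ shows that the rate $|m-1|$ towards the heat flow is optimal.
\end{rem}

\appendix

\section{Semigroup theory}\label{app:semi}

The estimate below is due to Bressan \cite[Theorem~2.9]{Bre} for semigroups that are uniformly Lipschitz in time; see also \cite[Lemma~A.4]{CGS}. Our trajectories have no common modulus of continuity, so the absolute continuity of $s\mapsto\cS_{t-s}\mu_s$ needs an argument.

Let $\cS$ be as in Assumption~\ref{ass:basic} and let $\bar K=\max_{[0,T]}K$. For $N\eta\le T$, the triangle inequality gives $\W_p(\cS_{N\eta}\rho,\rho)\le N\bar K\,\W_p(\cS_\eta\rho,\rho)$. We take $N=\lfloor h/\eta\rfloor$ and let $\eta\to0$ along a sequence realizing $L(\rho)$. By continuity of the trajectory,
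\begin{equation}\label{eq:speed}
\W_p(\cS_h\rho,\rho)\le\bar K\,h\,L(\rho)\qquad\text{for }0<h\le T .
\end{equation}

\begin{lem}\label{lem:bressan}
Let $t\le T$, let $\mu:[0,t]\to\cA$ be absolutely continuous, and let $g\in L^1(0,t)$ satisfy $\liminf_{h\to0^+}h^{-1}\W_p(\mu_{s+h},\cS_h\mu_s)\le g(s)$ for a.e.\ $s$. Then
\[
\W_p(\mu_t,\cS_t\mu_0)\le\int_0^tK(t-s)\,g(s)\diff s .
\]
\end{lem}

\begin{proof}
Let $|\mu'|$ be the metric derivative of $\mu$. Then $L(\mu_r)\le g(r)+|\mu'|(r)$ for a.e.\ $r$. For $a<r<b$, \eqref{eq:speed} gives
\[
\W_p(\mu_b,\cS_{b-a}\mu_a)\le\W_p(\mu_b,\mu_r)+\bar K(b-a)L(\mu_r)+\bar K\,\W_p(\mu_r,\mu_a).
\]
Averaging over $r\in(a,b)$, we obtain
\[
\W_p(\mu_b,\cS_{b-a}\mu_a)\le\int_a^b\big((1+2\bar K)|\mu'|+\bar Kg\big)\diff r .
\]
The curve $\sigma_s=\cS_{t-s}\mu_s$ joins $\cS_t\mu_0$ to $\mu_t$ and satisfies $\W_p(\sigma_a,\sigma_b)\le K(t-b)\,\W_p(\mu_b,\cS_{b-a}\mu_a)$. Hence it is absolutely continuous, and its metric derivative is at most $K(t-s)g(s)$ a.e. Integration gives the claim.
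\end{proof}

\section{The porous medium and fast diffusion equations}\label{app:pme}

Let $m>(d-2)^+/d$ and $\alpha=d/(2+d(m-1))$. We use the following classical results.

\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} \cite{DK,HP,Vaz2,Vaz} For each probability measure $\mu_0$, equation \eqref{eq:pme} has a unique nonnegative solution in $C((0,\infty);L^1(\Rd))$ which is bounded away from $t=0$ and tends narrowly to $\mu_0$. For $t>0$, $\mu_t$ has mass one, is uniformly continuous, and is smooth where it is positive. It satisfies $\|\mu_t\|_\infty\le C(m,d)\,t^{-\alpha}$, with the constant of the Barenblatt solution, which is locally bounded in $m$. Narrow convergence of the data implies locally uniform convergence of the solutions at positive times. If $\mu_0\in L^\infty$, then $\|\mu_t\|_\infty\le\|\mu_0\|_\infty$ and $\mu_t\to\mu_0$ in $L^1$.

\item\label{p2} \cite{AB,BC2} On $\{\mu>0\}$ we have $\DIV(m\mu^{m-2}\nabla\mu)\ge-\alpha/t$. If $m<1$, then also $\partial_t\mu\le\mu/((1-m)t)$.

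\item\label{p3} \cite{HP,LSU,Vaz} Let $f\in C_c^\infty(\Rd)$ be a probability density and let $\eps>0$. The solution with datum $f+\eps$ takes values in $[\eps,\eps+\max f]$, so the equation is uniformly parabolic. This solution is smooth in $(m,t,x)$, with derivatives bounded when $(m,t)$ ranges over a compact set. It satisfies \ref{p2} and $\int(\mu_t-\eps)\diff x\le1$, and it decreases to the solution with datum $f$ as $\eps\downarrow0$.

\item\label{p4} \cite{Otto}, \cite[Sections~2.4, 10.4.3 and~11.2]{AGS} If $m\ge1-1/d$ and $m>d/(d+2)$, the solutions form the $\W_2$ gradient flow of the geodesically convex energy $\frac1{m-1}\int\rho^m$, or $\int\rho\log\rho$ for $m=1$. This is a contraction semigroup $\cS$ on $\cP_2(\Rd)$ with continuous trajectories, and its speed is bounded by the slope of the energy at the initial datum. In particular, if $\rho\in\cP_2(\Rd)\cap L^\infty$, $\rho^m\in W^{1,1}(\Rd)$ and $\nabla\rho^m=-\rho w$ with $w\in L^2(\rho)$, then $\W_2(\cS_h\rho,\rho)\le h\|w\|_{L^2(\rho)}$.
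\end{enumerate}

\end{document}
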